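# The Vacuum of the $E_6$ Nambu–Jona-Lasinio Model beyond Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $E_6$ model in which fermions in the **27** interact through 4-fermi couplings $G_{27}$ and $G_{351}$. All local minima of the leading-order potential are found analytically, without Michel's conjecture, and all are global. In the broken phase they form a single $F_4$ orbit if $G_{27}>G_{351}$. If $G_{351}>G_{27}$ they form a continuous family containing the known $Sp(8)$, $G_2$ and $SU(3)$ vacua. We prove that the complete $1/N$ correction has its minimum on this family at $Sp(8)$ and nowhere else. We also locate the boundary of the $Sp(8)$ phase and find a second $F_4$ phase next to it. The same argument lifts the degeneracies known in $SU(n)$ and $SO(n)$ models.

## 1. Introduction

Most of the free parameters of a grand unified theory belong to its Higgs sector. If the Higgs fields are fermion bound states, their potential is calculable and the unbroken group becomes a prediction. The group $E_6$ suits this idea, since one generation fills a **27** and its bilinears supply the required Higgs representations [1].

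Kugo and Sato [2] examined the idea in a Nambu–Jona-Lasinio (NJL) model [3]. They found $E_6\to F_4$ when the **27** channel is the stronger one, and $E_6\to Sp(8)$ or $G_2$ or $SU(3)$ when the **351** channel is. Their minimization was complete for $G_{351}=0$. Otherwise it rested on Michel's conjecture [4], one further assumed inequality, and a numerical search. They suspected flat directions between the three degenerate vacua and expected gauge boson loops to lift the degeneracy, but left the outcome open.

Kugo and Yamatsu [5,6] extended the leading-order analysis to $SU(n)$ and $SO(n)$. They observed that a condensate in the strongest channel is a global minimum if it gives all fermions the optimal common mass. They again found degenerate vacua, and showed for $SU(16)$ that these mix continuously. By a different method, softly broken supersymmetry, Goh et al. [7] obtained $F_4$ in the $E_6$ gauge theory with one **27**. To our knowledge the degeneracies of [2,5,6] have not been resolved. The usual rule of vacuum alignment, which minimizes the sum of the squared gauge boson masses [8], does not help, because that sum is the same in all the competing vacua.

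Here we obtain three things.

1. We classify all local minima of the leading-order potential over its 756 real variables, for all positive couplings.
2. We show that at the next order in $1/N$ the **351** phase has the unique vacuum $Sp(8)$, and we find where this phase ends.
3. We prove a selection rule for any simple group, which applies to the models of [5,6].

Sect. 2 defines the model. The fermion loop is treated in Sect. 3 and the boson loops in Sect. 4. Sect. 5 collects the conclusions and their limits. The group theory is derived in two appendices.

## 2. The Model

Take $N$ copies $\psi_n$ of a Weyl fermion in the **27**. The auxiliary field $\Phi$ is a complex symmetric $27\times27$ matrix, transforming as $\Phi\to\gamma\Phi\gamma^T$. We use the real inner product $\langle X,Y\rangle={\rm Re\,tr}\,X^\dagger Y$, and $P$ is the orthogonal projector onto the **27** channel $\mathcal S_{27}$. The Hermitian generators obey ${\rm tr}\,T_aT_b=\delta_{ab}$, and $\mathfrak g$ is their real span. The Lagrangian is

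$$
\begin{aligned}
\mathcal L={}&\sum_{n=1}^N\Big[\bar\psi_n i\bar\sigma^\mu(\partial_\mu-iA_\mu)\psi_n-\tfrac12(\psi_n^T\Phi^\dagger\psi_n+{\rm h.c.})\Big]\\
&-N\Big[\mu_{27}\|P\Phi\|^2+\mu_{351}\|(1-P)\Phi\|^2+\frac1{4g^2}{\rm tr}\,F_{\mu\nu}F^{\mu\nu}\Big],
\end{aligned}\tag{2.1}
$$

with $\mu_r=1/(16G_r)>0$. The effective potential is $NV+V_1+O(1/N)$, where

$$
V(\Phi)={\rm tr}\,F(\Phi^\dagger\Phi)+\Delta\|P\Phi\|^2,\qquad \Delta=\mu_{27}-\mu_{351},\tag{2.2}
$$

$$
F(u)=\mu_{351}u-f(u),\qquad f(u)=\frac1{16\pi^2}\int_0^{\Lambda^2}y\,dy\,\ln\Big(1+\frac uy\Big).
$$

With $\Phi^\dagger=2H$, the function $4V$ is the potential of [2] up to a constant. It is invariant under $E_6\times U(1)$, and "orbit" will always refer to this group. Unbroken groups are named by their Lie algebras.

The function $k=F'$ is continuous, strictly increasing and concave on $[0,\infty)$, and tends to $\mu_{351}$. Let $m^2$ be the minimum point of $F$ on $[0,\infty)$. Then $m>0$ exactly when $G_{351}>G_c\equiv\pi^2/\Lambda^2$, and in that case $k(m^2)=0$.

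Since $V\to\infty$ at infinity, a global minimum exists. If both couplings are at most $G_c$ it is $\Phi=0$, because $f(u)<f'(0)u$ for $u>0$. Otherwise the origin is unstable.

Write $\Phi=W\sigma W^T$ with $W$ unitary and $\sigma={\rm diag}(\sigma_i)\ge0$ (Takagi factorization). The $\sigma_i$ are the fermion masses. The stationarity condition $\Phi k(\Phi^\dagger\Phi)+\Delta P\Phi=0$ becomes

$$
K\equiv-\Delta P\Phi=W\,{\rm diag}(t_i)\,W^T,\qquad t_i=\sigma_ik(\sigma_i^2).\tag{2.3}
$$

Thus the $|t_i|$ are the singular values of an element of $\mathcal S_{27}$. Every such element can be rotated to the three-parameter normal form $K(x_1,x_2,x_3)$ of Appendix A. This fact will replace Michel's conjecture.

## 3. Analysis of the Effective Potential

Throughout this section $\Phi$ is an arbitrary local minimum of $V$.

### 3.1 Case of stronger **27** interaction

Put $\delta=-\Delta>0$. For $K'\in\mathcal S_{27}$ define

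$$
\begin{aligned}
L(\Phi',K')&={\rm tr}\,F(\Phi'^\dagger\Phi')-2\langle K',\Phi'\rangle+\|K'\|^2/\delta\\
&=V(\Phi')+\|K'-\delta P\Phi'\|^2/\delta .
\end{aligned}\tag{3.1}
$$

The second form shows that $(\Phi,K)$ is a local minimum of $L$.

Replacing $\sigma_j$ by $\sigma_j+i\epsilon$ at fixed $K$ changes $L$ by $F(\sigma_j^2+\epsilon^2)-F(\sigma_j^2)$. Hence $\sigma_j\ge m$ and $t_j\ge0$ for all $j$. The map $\sigma\mapsto\sigma k(\sigma^2)$ is an increasing bijection from $[m,\infty)$ to $[0,\infty)$. Calling its inverse $s(t)$, we have $\sigma_j=s(t_j)$.

Next we show that $K$ is nonsingular if $m>0$. The columns of $W$ with $t_j=0$ span $Z=\ker K^\dagger$, and they have $\sigma_j=m$. Let $z$ be a real linear combination of them with unit length. Then

$$\Phi_\alpha=\Phi+m(e^{i\alpha}-1)zz^T$$

has the same singular values as $\Phi$, and $\langle K,zz^T\rangle=0$. So $L(\Phi_\alpha,K)=V(\Phi)$, and (3.1) gives

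$$
V(\Phi_\alpha)=V(\Phi)-\delta m^2|e^{i\alpha}-1|^2\,\|P(zz^T)\|^2 .
$$

Minimality forces $P(zz^T)=0$. This expression is a polynomial in $z$, so it vanishes on all of $Z$. But a singular $K$ has a normal form with $x_3=0$, and $Z$ then contains the third 8-dimensional block of (A.1). A real unit vector $z$ in that block has $\langle K(0,0,1),zz^T\rangle=-1$, a contradiction.

We can now eliminate $\Phi$. For $K'=W't'W'^T$ in Takagi form, put $\Phi[K']=W's(t')W'^T$. At nonsingular $K'$ this is $K'$ times a continuous function of $K'^\dagger K'$. If $m=0$ it is well defined and continuous everywhere, because $s(0)=0$ makes $s$ a locally uniform limit of odd polynomials. In both cases $\Phi=\Phi[K]$, so $K$ is a local minimum of

$$
R(K')=L(\Phi[K'],K')=\|K'\|^2/\delta-{\rm tr}\,w(K'^\dagger K'),\tag{3.2}
$$

where $w(t^2)=2t\,s(t)-F(s(t)^2)$.

Differentiation gives

$$
w'(\lambda)=\frac1{k(u)},\qquad \lambda=u\,k(u)^2,\qquad u>m^2 .
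$$

Since $k(u)$ is increasing and concave, its inverse $u(k)$ is nonnegative, increasing and convex. So is the product $\lambda(k)=k^2u(k)$ for $k\ge0$. Therefore $k(\lambda)$ is strictly increasing and concave, and $w'=1/k$ is *strictly decreasing and convex*.

These are the hypotheses of property (A.4) in Appendix A. That property shows that $R$ can be lowered by an arbitrarily small step at fixed $\|K\|$, unless $x_1=x_2=x_3\equiv x$. On this line

$$
R=30x^2/\delta-w(4x^2)-26\,w(x^2).
$$

This is strictly convex in $x^2$ and has at most one local minimum. Hence all local minima of $V$ lie on one orbit, which must be the set of global minima.

If $x=0$, then $K$ is singular, so $m=0$ and $\Phi=0$. For $G_{27}>G_c$ we therefore have $x>0$. The matrices $\Phi$ and $K$ are covariant functions of each other, so they have the same little group. We have proved:

**Result 1.** *For $G_{27}>G_{351}$ the local minima of $V$ form one orbit. It is $\Phi=0$ if $G_{27}\le G_c$. Otherwise*

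$$E_6\longrightarrow F_4 ,$$

*with one fermion of mass $s(2x)$ and 26 of mass $s(x)>0$.*

### 3.2 Case of stronger **351** interaction

Now $\Delta>0$. We first show that $K=0$. If not, (2.3) gives

$$\sum_i\sigma_it_i=-\Delta\|P\Phi\|^2<0 .$$

Some $t_i$ is then negative, so $m>0$. Since $(\sigma_i-m)t_i\ge0$ for every $i$, it follows that $\sum_i t_i<0$.

Let $a_1\ge\dots\ge a_n$ be the moduli of the negative $t_i$, and let $a$ be their sum. The other $t_j$ sum to less than $a$. By (A.3), $a_1<a/5$. Hence $n\ge6$, and

$$(n-2)a_3\ge a-a_1-a_2>3a/5 .$$

So fewer than $5(n-2)/3$ of the nonnegative $t_j$ are as large as $a_3$.

We count the pairs $i\le j$ with $t_i+t_j<0$. All pairs of negative entries qualify. So does each of the three most negative entries paired with a nonnegative entry below $a_3$. The number of pairs is therefore at least

$$
\frac{n(n+1)}2+3\Big(27-n-\frac{5(n-2)}3\Big)=\frac{n(n-15)}2+91\ \ge\ 63 .\tag{3.3}
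$$

Take a real symmetric $S$ supported on these pairs, and put $\Phi_\epsilon=We^{i\epsilon S}\sigma e^{i\epsilon S}W^T$. The singular values do not change. Expanding the second term of (2.2) and using (2.3), we get

$$
V(\Phi_\epsilon)-V(\Phi)=\epsilon^2\Big[\Delta\|P(W\{S,\sigma\}W^T)\|^2+\sum_{i,j}(t_i+t_j)(\sigma_i+\sigma_j)S_{ij}^2\Big]+O(\epsilon^3).
$$

The sum is negative for $S\ne0$. The first term vanishes under 54 real linear conditions, and these have a nonzero solution because $63>54$. This contradicts minimality.

Thus $P\Phi=0$, and each $\sigma_i$ is $0$ or $m$. It remains to exclude massless fermions when $m>0$. Suppose that in the Takagi basis $\Phi=m\mathbf 1_r\oplus0$ with $r<27$. Let $\mathcal R$ be the space of real symmetric matrices supported in the first block. Let $X$ be a symmetric matrix orthogonal to $\mathcal R+\mathcal S_{27}$, and let $X_0$ be its second diagonal block.

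The first block of $X$ is imaginary, so the large squared masses of $\Phi+\epsilon X$ are $m^2+O(\epsilon^2)$. The small ones are the eigenvalues of $\epsilon^2X_0^\dagger X_0$ up to $O(\epsilon^3)$. Hence

$$
V(\Phi+\epsilon X)-V(\Phi)=\epsilon^2k(0)\|X_0\|^2+o(\epsilon^2).
$$

As $k(0)<0$, every such $X$ must have $X_0=0$. Equivalently, every symmetric $Y$ supported in the second block lies in $\mathcal R+\mathcal S_{27}$.

Choose $Y$ of rank one. Then $Y+R_1$ and $iY+R_2$ lie in $\mathcal S_{27}$ for some $R_1,R_2\in\mathcal R$. Since $\mathcal S_{27}$ is a complex subspace, it contains

$$
R_1+iR_2\qquad\text{and}\qquad R_1-iR_2+2Y .
$$

The ranks of these two matrices differ by exactly one, which (A.2) forbids. We have proved:

**Result 2.** *For $G_{351}>G_{27}$ the only local minimum is $\Phi=0$ if $G_{351}\le G_c$. Otherwise the local minima are the matrices $\Phi=mU$ with $U$ in*

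$$
\mathcal M=\{U:\ U=U^T,\ \ U^\dagger U=1,\ \ PU=0\}.\tag{3.4}
$$

*They all attain the lower bound $27F(m^2)$ of $V$.*

For $\Delta=0$ we have $V=\sum_iF(\sigma_i^2)$, and the same statement holds without the condition $PU=0$.

## 4. Analysis of the Boson Loops

We now assume $G_{351}>G_c$. As in any degenerate perturbation problem, the vacuum at the next order is found by minimizing $V_1$ over the minima of $V$. A displacement of order $1/N$ away from them affects the energy only at higher order.

### 4.1 Vacuum energy

The correction $V_1$ is $\frac12{\rm Tr}\ln$ of the quadratic boson action, with the fermion bubbles included [9]. A symmetric unitary $U$ defines two orthogonal involutions, one on Hermitian matrices and one on the fluctuations $\varphi=\Phi-mU$:

$$
\theta T=-UT^TU^\dagger,\qquad J\varphi=U\bar\varphi\,U .\tag{4.1}
$$

Superscripts $\pm$ denote the even and odd parts. A generator is unbroken exactly when $\theta T=T$.

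Write $U=WW^T$ and rotate the fermions by $W$. They become 27 Majorana fields of equal mass. The fields $\varphi^+,\varphi^-,A^+_\mu,A^-_\mu$ couple to them as scalar, pseudoscalar, vector and axial vector, and each bubble is a single flavor trace times a function of $p^2$. In Landau gauge the vectors do not mix with the scalars, and the ghosts do not depend on $U$. The Euclidean quadratic form is therefore $N$ times

$$
\kappa_+\|\varphi^+\|^2+\kappa_-\|\varphi^-\|^2+\Delta\|P\varphi\|^2+\frac12\Big(\frac{p^2}{g^2}+\Pi_1\Big)\|A_\mu\|^2+\frac12\Pi_2\|A^-_\mu\|^2 ,\tag{4.2}
$$

with form factors independent of $U$.

We use the standard gauge-invariant bubbles [3,10], in which the cutoff is imposed after Feynman parametrization. With the gap equation $k(m^2)=0$ they read

$$
\kappa_-=\tfrac12p^2I,\quad\kappa_+=\tfrac12(p^2+4m^2)I,\quad\Pi_2=4m^2I,\quad\Pi_1=4p^2\!\int_0^1\!dx\,x(1-x)I_x ,
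$$

where $I_x=-f''(m^2+x(1-x)p^2)>0$ and $I=\int_0^1I_x\,dx$. Only the inequalities

$$
\kappa_+>\kappa_->0,\qquad\Pi_1\ge0,\qquad\Pi_2>0\tag{4.3}
$$

will be needed, so any regularization obeying them gives the same results. Below, $\int_p$ means $\int d^4p/(2\pi)^4$ with an arbitrary finite boson cutoff.

The gauge determinant depends on $U$ through the $78\times78$ matrix

$$
Q_{ab}={\rm tr}\,T_a^-T_b^-=\tfrac12\big(\delta_{ab}-{\rm tr}(T_a\,\theta T_b)\big),\tag{4.4}
$$

which is proportional to the gauge boson mass matrix. It is the compression of the projector $(1-\theta)/2$ to $\mathfrak g$. Hence $0\le Q\le1$, and $Q^2=Q$ exactly when $\theta\mathfrak g=\mathfrak g$. Up to a constant, the three polarizations contribute ${\rm tr}\,h(Q)$, where

$$
h(q)=\frac32\int_p\ln(1+\rho q),\qquad\rho=\frac{g^2\Pi_2}{p^2+g^2\Pi_1}.\tag{4.5}
$$

The scalar kernel is $\mathcal K_0+\Delta P$. Here $\det\mathcal K_0$ is independent of $U$, and

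$$\mathcal K_0^{-1}=\alpha_+-\alpha_-J,\qquad\alpha_\pm=\tfrac12(\kappa_-^{-1}\pm\kappa_+^{-1}).$$

On $\mathcal S_{27}\cong\mathbb R^{54}$ the symmetric operator $PJP$ anticommutes with multiplication by $i$. Its eigenvalues therefore come in 27 pairs $\pm b_i$, with $0\le b_i\le1$, and

$$
\det(1+\Delta P\mathcal K_0^{-1}P)=\prod_{i=1}^{27}\big[(1+\Delta\alpha_+)^2-\Delta^2\alpha_-^2b_i^2\big].
$$

Dropping constants, the complete correction is

$$
V_1(U)={\rm tr}\,h(Q)+\frac12\int_p\sum_{i=1}^{27}\ln\big[1+\tau(1-b_i^2)\big],\tag{4.6}
$$

$$
\tau=\frac{\Delta^2(\kappa_+-\kappa_-)^2}{4\kappa_+\kappa_-(\kappa_++\Delta)(\kappa_-+\Delta)} .
$$

### 4.2 Case of stronger **351** interaction

Appendix B proves two sum rules, valid for every symmetric unitary $U$:

$$
{\rm tr}\,Q=42-\frac56\|PU\|^2,\qquad{\rm tr}(Q-Q^2)=\frac{25}{36}\sum_i(1-b_i^2).\tag{4.7}
$$

It also shows that the solutions of $\theta\mathfrak g=\mathfrak g$ form exactly two orbits:

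- $\mathcal O_{Sp}$, with little group $Sp(8)$, ${\rm tr}\,Q=42$ and $PU=0$;
- $\mathcal O_F$, with little group $F_4$, ${\rm tr}\,Q=26$ and $\|PU\|^2=96/5$.

On $\mathcal M$ the first sum rule gives ${\rm tr}\,Q=42$. This is why the alignment rule of [8] is silent.

Put $d(q)=h(q)-q\,h(1)$. For $g>0$, $d$ is strictly concave, vanishes at $0$ and $1$, and is positive in between. On $\mathcal M$ we obtain

$$
V_1(U)-42\,h(1)={\rm tr}\,d(Q)+\frac12\int_p\sum_i\ln\big[1+\tau(1-b_i^2)\big].\tag{4.8}
$$

Both terms are nonnegative, and both vanish if $Q^2=Q$. Since $\tau>0$, the second vanishes *only* if $Q^2=Q$, by (4.7). Within $\mathcal M$ this singles out $\mathcal O_{Sp}$.

We can also evaluate (4.8) at the two competing vacua. Under the special subgroups $G_2$ and $SU(3)$, the **27** is real and irreducible [11]. So each fixes a symmetric unitary $U$, and $PU=0$ because the **27** contains no singlet. The broken generators form the real irreducible representations **64** and $\mathbf{35}+\overline{\mathbf{35}}$. By Schur's lemma $Q$ is a constant $q$ on them, and all the $b_i$ are equal. The sum rules then give Table 1.

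| little group | broken generators | $q$ | $1-b_i^2$ |
|---|---|---|---|
| $Sp(8)$ | 42 | $1$ | $0$ |
| $G_2$ | 64 | $21/32$ | $77/100$ |
| $SU(3)$ | 70 | $3/5$ | $112/125$ |

*Table 1. Invariants of the three vacua that are degenerate at leading order.*

At these points ${\rm tr}\,h(Q)=42\,h(q)/q$, which decreases with $q$. So both terms of (4.8) increase down the table.

**Result 3.** *Let $G_{351}>\max(G_{27},G_c)$. For every gauge coupling $g\ge0$, the global minima of $V_1$ on $\mathcal M$ form the single orbit $\mathcal O_{Sp}$:*

$$E_6\longrightarrow Sp(8).$$

*Moreover $V_1(Sp(8))<V_1(G_2)<V_1(SU(3))$.*

Table 1 also shows how large the lifted degeneracy is. The symmetric unitary matrices form a manifold of dimension 378, whose tangent space is the $J=-1$ eigenspace. Where all $b_i<1$, the operator $P(1-J)P$ is positive definite on $\mathcal S_{27}$, so $U\mapsto PU$ is a submersion. Near the $G_2$ and $SU(3)$ points, $\mathcal M$ is therefore a manifold of dimension $378-54=324$, while an orbit has dimension at most 79. This establishes the existence of flat directions, as suspected in [2].

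### 4.3 Case of nearly equal couplings

Let $g>0$ and $\Delta=\eta/N$. At leading order all symmetric unitary $U$ are now degenerate. At the next order the scalar loop is independent of $U$, and the energy is

$$
\begin{aligned}
E(U)&=\eta m^2\|PU\|^2+{\rm tr}\,h(Q)\\
&=42\,h(1)+(\eta-\eta_c)m^2\|PU\|^2+{\rm tr}\,d(Q),
\end{aligned}\tag{4.9}
$$

where

$$
\eta_c=\frac{5h(1)}{6m^2}=\frac5{4m^2}\int_p\ln(1+\rho)>0 .\tag{4.10}
$$

For $\eta>\eta_c$ the minimum is $\mathcal O_{Sp}$. For $\eta=\eta_c$ it is $\mathcal O_{Sp}\cup\mathcal O_F$.

For $\eta<\eta_c$ put $\epsilon=\frac65(\eta_c-\eta)m^2$. Up to a constant, $E={\rm tr}\,e(Q)$ with $e(q)=d(q)+\epsilon q$. This equals $26\epsilon$ on $\mathcal O_F$ and $42\epsilon$ on $\mathcal O_{Sp}$, so a minimizer has ${\rm tr}\,d(Q)\le26\epsilon$.

For small $\epsilon$, compactness places the minimizer near one of the two orbits. At least 26 eigenvalues of $Q$ then exceed $1/2$. Also $e(1/2)>\epsilon=e(1)$, so concavity gives $e>\epsilon$ on $[1/2,1)$, while $e>0$ on $(0,1]$. Hence ${\rm tr}\,e(Q)\ge26\epsilon$, with equality only if $Q$ is a projector of rank 26.

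**Result 4.** *The $Sp(8)$ phase ends at $\mu_{27}-\mu_{351}=\eta_c/N$, in a first-order transition. On an interval of $\eta$ just below $\eta_c$, the unique vacuum is the $F_4$ orbit $\mathcal O_F$.*

This is not the vacuum of Result 1. In the eigenbasis of $K(1,1,1)$, that vacuum tends to $U={\rm diag}(1,-\mathbf 1_{26})$ as $\Delta\to0^-$, and has $\|PU\|^2=28^2/30$. The orbit $\mathcal O_F$ contains $U=\mathbf 1_{27}$, with $\|PU\|^2=24^2/30$. The two differ in the relative sign of the singlet mass.

### 4.4 General group

Let the fermions belong to an irreducible representation of any compact simple group, with algebra $\mathfrak g$. We assume:

- (a) The irreducible channels of the symmetric square have distinct quadratic Casimirs. One channel, labeled $0$, is supercritical and strictly the strongest.
- (b) This channel contains a unitary $U_0$ whose involution $\theta$ preserves $\mathfrak g$.
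- (c) Either $g>0$, or $\mathfrak g$ contains every traceless Hermitian generator that leaves the 4-fermi term invariant.

In (2.2) and (4.2), $\mu_{351}$ is replaced by $\mu_0$, and $\Delta P$ by $D=\sum_r(\mu_r-\mu_0)P_r\ge0$. The global minima of $V$ are the matrices $mU$ with $U$ unitary in channel $0$.

On these minima ${\rm tr}\,Q$ is constant, by (B.2). For $g>0$ the gauge term is therefore minimal exactly when $\theta\mathfrak g=\mathfrak g$.

The scalar determinant is a constant times $\det(1+XJ)$, where

$$
X=(\kappa_+-\kappa_-)(\kappa_++\kappa_-+2D)^{-1},\qquad0<X<1 .
$$

Odd powers of $XJ$ are antilinear, so their real traces vanish. Hölder's inequality for traces then gives

$$
\ln\det(1+XJ)=-\sum_{n\ge1}\frac{{\rm Tr}(XJ)^{2n}}{2n}\ \ge\ -\sum_{n\ge1}\frac{{\rm Tr}\,X^{2n}}{2n}.\tag{4.11}
$$

The right side is independent of $U$. Since ${\rm Tr}\,X^2-{\rm Tr}(XJ)^2=\frac12{\rm Tr}(X-JXJ)^2$, equality holds exactly when $[J,D]=0$.

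If $\theta\mathfrak g=\mathfrak g$, then $J$ commutes with the Casimir by (B.3), and hence with $D$ by (a). Such a $U$ minimizes the gauge and scalar terms at once.

Conversely, by (b) every minimizer must saturate both bounds. For $g>0$ this gives $\theta\mathfrak g=\mathfrak g$ directly. For $g=0$ it gives $[J,D]=0$. Conjugation by $J$ turns the action of $T$ on $\varphi$ into that of $-\theta T$. So $\theta\mathfrak g$ commutes with $D$, and (c) gives $\theta\mathfrak g=\mathfrak g$.

**Result 5.** *Under (a)–(c), the vacua at next-to-leading order are exactly the $mU$ with $U$ unitary in the strongest channel and $\theta\mathfrak g=\mathfrak g$. The unbroken algebra is a symmetric subalgebra, of the same dimension as that of $U_0$.*

Consider first the ungauged $SU(16)$ model of [5], with rank-2 antisymmetric fermions and the Young diagram $(2,2)$ as the stronger channel. Here $U_0=\mathbf 1$ satisfies (b), and (c) holds because $SU(16)$ is maximal in $SU(120)$ [12]. So the $SO(16)$ vacuum lies strictly below the $SO(10)$ vacuum and the totally broken mixtures found there.

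Consider next the spinor models of [6], with $SO(n)$ gauged and $n\ge7$. In the rank-$r$ channel, $U_0\propto\Gamma_{1\cdots r}C^{-1}$ gives a $\theta$ that reflects $r$ axes. So $SO(r)\times SO(n-r)$ is a vacuum, and every vacuum has at least $n(n-2)/4$ unbroken generators. This excludes the competitors found in [6]: $SO(3)^2\subset SO(9)$, $G_2\subset SO(14)$, $Sp(4)^2\subset SO(16)$ and $F_4\subset SO(26)$.

## 5. Summary and Conclusion

For fixed unequal couplings, the larger of which exceeds $\pi^2/\Lambda^2$, the vacuum through next-to-leading order is a single orbit:

$$
E_6\to F_4\quad(G_{27}>G_{351}),\qquad\qquad E_6\to Sp(8)\quad(G_{351}>G_{27}).
$$

The $G_2$ and $SU(3)$ alternatives are removed, and the leading-order potential has no metastable minima.

The selection of $Sp(8)$ has a simple explanation. The fermion loop is convex in the squared masses and favors equal masses. The boson loops are concave and favor the most uneven spectrum with a given sum. For gauge bosons this means that each is either massless or maximally heavy, which is the condition for a symmetric subgroup. It was suggested in [2], following [13], that bosonic vacuum energy might produce a chiral vacuum. At this order it does not: all fermions are massive in every broken vacuum.

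Two limits should be stated. The results of Sect. 4 concern the $1/N$ expansion with bubbles obeying (4.3), and we do not control higher orders at $N=1$. Also, inside the strip $\Delta=O(1/N)$ we have determined the vacuum for $\eta\ge\eta_c$ and on an interval below $\eta_c$, but not how the two $F_4$ phases join at smaller $\eta$.

## Appendix A. Singular Values in the **27** Channel

We use the following standard facts [14]. The **27** is the complexified space of Hermitian $3\times3$ octonionic matrices. In orthonormal coordinates $\xi_i\in\mathbb C$ and $z_i\in\mathbb C^8$, its cubic invariant is

$$
\xi_1\xi_2\xi_3-\tfrac12\sum_i\xi_i\,z_i^Tz_i+(\text{a term trilinear in }z_1,z_2,z_3).
$$

Every vector can be brought by $E_6\times U(1)$ to $z_i=0$, $\xi_i=x_i\ge0$, with the $x_i$ in any order. The little group of $x_1=x_2=x_3>0$ in $E_6$ is $F_4$.

The space $\mathcal S_{27}$ consists of the Hessians of this cubic. Its normal form is therefore

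$$
K(x_1,x_2,x_3)=\begin{pmatrix}0&x_3&x_2\\x_3&0&x_1\\x_2&x_1&0\end{pmatrix}\oplus(-x_1\mathbf 1_8)\oplus(-x_2\mathbf 1_8)\oplus(-x_3\mathbf 1_8).\tag{A.1}
$$

With $c=\sum x_i^2$ we have $\|K\|^2=10c$. The eigenvalues of the first block solve $\nu^3-c\nu=2x_1x_2x_3$. An equivalent form of this spectrum appears in [2]. Counting the nonzero $x_i$ gives

$$
{\rm rank}\,K\in\{0,10,18,27\}.\tag{A.2}
$$

The first block is traceless with nonnegative determinant. Its singular values therefore sum to $2\nu_1$, where $\nu_1$ is its largest eigenvalue. The $2\times2$ principal submatrices and the row sums give $\max x_i\le\nu_1\le\sum x_i$. So the singular values $s_i$ of $K$ obey

$$
\sum_is_i=2\nu_1+8\sum_ix_i\ \ge\ 10\max_is_i .\tag{A.3}
$$

Finally, let $w$ be continuous on $[0,\infty)$, with $w'$ strictly decreasing and convex on $(0,\infty)$. Suppose the $x_i$ are not all equal. Define a path $K_\beta$ of constant norm by replacing $x_i^2$ with

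$$y_i=(1-\beta)x_i^2+\beta c/3,\qquad0\le\beta\le1 .$$

The sum $\sum w(y_i)$ is strictly concave in $\beta$, and it is largest at $\beta=1$ by Jensen's inequality. Hence it is strictly increasing. The same argument applied to the logarithm shows that $v=4y_1y_2y_3$ increases, with $0<v<4c^3/27$ for $0<\beta<1$.

The three remaining squared singular values are the roots $\lambda_j$ of $\chi(\lambda)=\lambda(\lambda-c)^2-v$. In this range of $v$ they are positive and distinct, and

$$
\frac d{dv}\sum_jw(\lambda_j)=\sum_j\frac{w'(\lambda_j)}{\chi'(\lambda_j)}\ge0 ,
$$

because the last sum is a second divided difference of the convex function $w'$. We conclude that

$$
{\rm tr}\,w(K_\beta^\dagger K_\beta)\ \text{ is strictly increasing on }0\le\beta\le1.\tag{A.4}
$$

## Appendix B. Sum Rules and Involutions

Let $\Omega=\sum_aT_a\otimes T_a$ act on matrices by $\varphi\mapsto\sum_aT_a\varphi T_a^T$. In a channel with Casimir $C_r$ it equals $C_r/2-C_{27}$, where $C_{27}=78/27$. Thus it is $-13/9$ on $\mathcal S_{27}$. Its complex trace over the symmetric matrices is $\frac12\sum_a{\rm tr}\,T_a^2=39$, which fixes its value on the **351**. On symmetric matrices, therefore,

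$$
\Omega=\tfrac29-\tfrac53P .\tag{B.1}
$$

For any group, (4.1) and (4.4) give

$$
{\rm tr}\,Q=\tfrac12\dim\mathfrak g+\tfrac12\langle U,\Omega U\rangle .\tag{B.2}
$$

With (B.1) and $\|U\|^2=27$, this is the first rule in (4.7).

The formula for $J$ makes sense on all matrices, and direct substitution gives

$$
J\Omega J=\sum_a\theta T_a\otimes\theta T_a .\tag{B.3}
$$

We compute the complex trace of $(\Omega-J\Omega J)^2$ in two ways. From (B.3) and (4.4) it is

$$2\big[78-{\rm tr}(1-2Q)^2\big]=8\,{\rm tr}(Q-Q^2).$$

On the other hand, the antisymmetric matrices form an irreducible representation, so $\Omega-J\Omega J$ vanishes on them. By (B.1) the trace is then

$$\tfrac{25}9\,{\rm Tr}_{\mathbb C}(P-JPJ)^2=\tfrac{50}9\sum_i(1-b_i^2).$$

Equating the two gives the second rule in (4.7).

Now suppose $\theta\mathfrak g=\mathfrak g$. Then $\theta$ is an involutive automorphism of $\mathfrak e_6$. It carries the **27** to its conjugate, so it is outer.

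Conversely, an outer involution carries the **27** to its conjugate. It therefore has the form (4.1) with a unitary $U$, which by Schur's lemma is unique up to a phase. The condition $\theta^2=1$ gives $U^T=\pm U$, and the sign is $+$ because 27 is odd. Replacing $U$ by $\gamma U\gamma^T$ conjugates $\theta$ by $\gamma$.

By Cartan's classification [15], the outer involutions of compact $\mathfrak e_6$ form exactly two conjugacy classes. Their fixed algebras are $\mathfrak{sp}(8)$, of dimension 36, and $\mathfrak f_4$, of dimension 52. Conjugation by inner automorphisms suffices, since every outer automorphism is an inner one times $\theta$. The projector $Q$ has rank 42 or 26 respectively, and the first rule in (4.7) gives $\|PU\|^2=0$ or $96/5$. These are the orbits $\mathcal O_{Sp}$ and $\mathcal O_F$.
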